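# Inequality of avalanche sizes beyond mean field: the fiber bundle with a finite range of load sharing

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gini ($g$), Kolkata ($k$) and Hirsch ($h$) indices of avalanche sizes have been proposed as indicators of imminent fracture. Their terminal values have been calculated for mean-field fiber bundles, but only simulated for local load sharing. We treat rigorously a ring of $L$ fibers in which a broken fiber passes its load to $R$ surviving neighbors on each side. For $R$ up to a small multiple of $\ln L$, we prove that $h_f$ is of order $\ln L$ and $g_f$ is of order $R/\ln L$. As $R/\ln L\to0$, we also obtain $k_f-1/2\simeq g_f/4$. For $R\gg\ln L$, the terminal Lorenz curve converges to the mean-field one. The crossover range is therefore $R\sim\ln L$, and the mean-field values do not survive at any fixed range. The results hold for any order of updating.

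## I. Introduction

A slowly loaded disordered solid breaks through avalanches of very unequal sizes. Biswas and Chakrabarti proposed measuring this inequality with indices borrowed from the social sciences, and found nearly universal values at failure in the fiber bundle model (FBM) [1]. The indices have since been used in machine-learning forecasts of failure [2] and in other models, reviewed recently in Ref. [3].

Diksha, Kundu, Chakrabarti and Biswas [4] calculated the terminal indices for the mean-field FBM. From the smooth response to fixed load steps, they obtained $g_f=1/3$, $k_f=(\sqrt5-1)/2$ and $h_f\sim L^{1/3}$. They also simulated the model of Ref. [5], in which load is shared over a range $R$. There they reported $h_f\sim\ln L$ for $R=1$ and $h_f\sim L^{1/3}$ for $R=100$ and $500$. They found $g_f$ and $k_f$ to be independent of $L$ and to approach the mean-field values as $R$ grows.

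Later calculations of the indices in bundles, such as Ref. [6], also assume equal load sharing. For the history-independent nearest-neighbor rule of Harlow and Phoenix [7], Kloster, Hansen and Hemmer [8] derived recursions for the avalanche distribution and estimated the strength as $2/\ln L$. The model of Refs. [4,5] is harder, because its loads depend on the order of the failures. We know of no analytical result for its inequality indices.

In this work we determine their size dependence. We prove the logarithmic law for $h_f$, and show that it holds at every fixed $R$, so the power law must be a transient. We also show that $g_f$ is of order $\min(1,R/\ln L)$ over all ranges.

Section II defines the indices, and Sec. III gives the model and the tools. Section IV treats first the mean-field limit and then short ranges. Section V discusses the consequences. Two lemmas are proved in the appendices.

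## II. The inequality indices

For avalanche sizes $S_1,\dots,S_M$, the Lorenz function $\mathcal L(u)$ is the share of the damage due to the smallest fraction $u$ of the avalanches, interpolated linearly. The Gini and Kolkata indices are given by

$$g=1-2\int_0^1\mathcal L(u)\,du=\frac{\sum_{i,j}|S_i-S_j|}{2M\sum_iS_i},\qquad \mathcal L(k)=1-k. \tag{1}$$

The Hirsch index is the largest $h$ such that at least $h$ avalanches have size at least $h$. The subscript $f$ refers to the set of all avalanches before the fatal one.

If the mean size is $1+p$ with $p\le1/4$, then

$$g=p+O(p^2),\qquad k=\frac{1+p}{2+p}. \tag{2}$$

To see this, let $Y,Y'$ be independent samples of $S-1$. Then $\Pr(Y>0)\le p$, so $\langle\min(Y,Y')\rangle\le p^2$. The first relation follows from $g=[p-\langle\min(Y,Y')\rangle]/(1+p)$. The second follows from $\mathcal L(u)=u/(1+p)$ for $u\le1-p$.

## III. Model and methods

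### A. The model

The $L$ fibers lie on a ring and have independent thresholds $t_x$, uniform in $(0,1)$. Let $w_x$ be the load on fiber $x$, frozen at its last value once $x$ is removed. We call $x$ *sound* if $w_x<t_x$ and *failed* otherwise.

Loading is quasi-static. All sound fibers receive equal increments until one fails, and the *drive* $\sigma$ is the sum of these increments. An avalanche then proceeds at fixed $\sigma$. In each step, some of the failed fibers are removed. Each of them hands its load in equal parts to the $R$ nearest remaining fibers on each side. The avalanche ends when no failed fiber remains, and its size is the number removed.

The choice of fibers to remove may depend on the past in any way. This covers the parallel update of Ref. [5] and one-at-a-time updates. An avalanche is fatal if it would leave fewer than $2R$ fibers, and $\sigma_f$ is the drive at which this happens. A *stable state* is a state between avalanches, before the fatal one.

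For bookkeeping, we let the transfers within a step flow continuously at constant rates. This does not change the dynamics, and fibers then fail one at a time almost surely.

### B. Statistics of failures

Given the past, the residual strengths $r_x=t_x-w_x$ of the sound fibers are independent and uniform in $(0,1-w_x)$. A sound fiber therefore fails with hazard $dw_x/(1-w_x)$.

We write "w.h.p." for "with probability tending to one as $L\to\infty$". Two standard martingale estimates are used.

* A sum of bounded weights over failures stays within $L^{2/3}$ of its integrated hazard at all times, w.h.p. This is Doob's inequality, since the variance is $O(L)$.
* If $X$ counts failures with integrated hazard $\Gamma$, then $e^{X-(e-1)\Gamma}$ is a supermartingale. Hence $X-2\Gamma$ ever reaches $z$ with probability at most $e^{-z}$.

The letters $c$ and $C$ denote positive absolute constants whose values may change.

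### C. Transport of load

Two deterministic bounds control the dependence on history.

**Lemma 1.** *The load that transfers carry onto or over a sound fiber $b$ is at most $R$ times the load that $b$ receives from them.*

Indeed, a fiber $y$ that sends anything onto or over $b$ gives $w_y/2R$ to $b$, and only $w_y/2$ in that direction altogether.

**Lemma 2.** *Consider any moment with at least $2R$ sound fibers. Let $a$ and $b$ be sound, let $B$ be the set of the $m$ failed fibers between them, and put $\mu=2+m/R$. Then*

$$\sum_{y\in B}t_y\le\sum_{y\in B}w_y\le\sigma m\mu+CR\,(w_a+w_b)\sqrt\mu. \tag{3}$$

The proof is in Appendix A. The square root is essential. It shows that load leaking past a surviving fiber cannot sustain a long crack.

## IV. Results

### A. The mean-field limit: $R\gg\ln L$

**Theorem 1.** *Let $R/\ln L\to\infty$ with $R\le L/5$. Then, in probability, the failure load per fiber tends to $1/4$, and the fraction of avalanches of size $n$ tends to*

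$$p_n=\frac1{1-\ln2}\int_0^1\frac{(n\kappa)^{n-1}e^{-n\kappa}}{n!}\,\frac{1-\kappa}{(1+\kappa)^2}\,d\kappa. \tag{4}$$

*The terminal Lorenz function, $g_f$ and $k_f$ converge to those of the law $(p_n)$. Moreover, $h_f/\ln L\to\infty$.*

Equation (4) is the distribution found by Hemmer and Hansen for quasi-static equal load sharing [8,9]. It is the relevant mean-field law here, rather than the smooth fixed-step response used in Ref. [4].

#### 1. Uniformity of the loads

Put $\kappa(s)=s/(1-s)$. Define $s(\sigma)<1/2$ by $\sigma=2s+\ln(1-s)$, so that $ds/d\sigma=1/(1-\kappa)$. Fix a small $\eta>0$, and let $\sigma_\eta$ be the drive at which $s=1/2-\eta$. We show that up to $\sigma_\eta$ all remaining fibers carry $s(\sigma)+o(1)$. The argument follows the differential equation method [10].

Divide $[0,\sigma_\eta]$ into steps of small length $d$. Suppose that at the start of a step all loads are within $\epsilon<\eta/2$ of $s$. Number the sound fibers consecutively. In any run of $n\le2R$ of them, the number with $r\le v$ lies between

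$$\frac{nv}{1-s+\epsilon}-o(R)\quad\text{and}\quad\frac{nv}{1-s-\epsilon}+o(R).$$

By Hoeffding's inequality and $R\gg\ln L$, this holds w.h.p. for all runs and all $v\le1/2$ at once.

As long as no fiber has gained more than $v<1/6$ in this step, only fibers with $r\le v$ have failed, each with load at most $s+\epsilon+v$. A fiber then receives load only from within $(1+3v)R$ places on each side. Its gain is at most

$$d+v\,\kappa(s+\epsilon)+O(v^2)+o(1).$$

This is less than $v$ for $v=d/[1-\kappa(s+\epsilon)]+C_\eta d^2$. By continuity, no gain reaches that value.

Conversely, let $v$ be the least gain of a sound fiber $x$ at the end of the step. Every fiber with $r\le v$ has been removed. Those within $R$ places of $x$ each sent it at least $(s-\epsilon)/2R$. Hence $v\ge d+v\,\kappa(s-\epsilon)-o(1)$.

The new error is thus at most $(1+C_\eta d)\epsilon+C_\eta d^2$. It starts from zero, so it stays $O(d)$. Since $d$ is arbitrary, the claim follows. All fibers with $t>1/2$ are still sound, so the bundle has not collapsed.

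#### 2. The terminal Lorenz function

Up to $\sigma_\eta$ there are $L(1-s)+o(L)$ sound fibers. Avalanches therefore start at rate $L[1+o(1)]$ per unit drive.

For fixed $n$, each of the first $n$ removals in an avalanche loads $2R-O(n)$ sound fibers. These fail independently, with probabilities $[\kappa+o(1)]/2R$. The size is thus asymptotically the total progeny of a branching process with Poisson offspring of mean $\kappa$. By Sec. III B, the number of avalanches of size $n$ is

$$L\int_0^{\sigma_\eta}\frac{(n\kappa)^{n-1}e^{-n\kappa}}{n!}\,d\sigma+o(L),\qquad d\sigma=\frac{1-\kappa}{(1+\kappa)^2}\,d\kappa .$$

It remains to bound the damage after $\sigma_\eta$. Let $V(w)=1/[4(1-w)]$ for $w\le7/8$, and $V(w)=2$ otherwise. Since $V'\le V/(1-w)$, the sum of $V(w_x)$ over sound fibers is a supermartingale. W.h.p. it never exceeds $L/4+o(L)$.

Also $V(w)-w\ge(w-1/2)^2$. So in any stable state with total load $W$,

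$$\sum_{x\ \mathrm{sound}}(w_x-1/2)^2\le L/4-W+o(L).$$

In particular $W\le L/4+o(L)$. After $\sigma_\eta$ we have $W\ge L(1/4-\eta^2)-o(L)$. The Cauchy–Schwarz inequality then shows that the number of sound fibers is at least $2W-2\eta L-o(L)$. At $\sigma_\eta$ this number was $L(1/2+\eta)+o(L)$. Hence all later non-fatal avalanches together break at most $4\eta L$ fibers.

Letting $\eta\to0$ gives the failure load and Eq. (4). It also shows that the mean size tends to $1/[2(1-\ln2)]$, which is the mean of $(p_n)$. Convergence of a law together with its mean implies uniform convergence of its Lorenz function, and hence of $g$ and $k$.

#### 3. The Hirsch index

Fix $A>0$ and put $n=\lceil A\ln L\rceil=o(R)$. Consider an avalanche between $\sigma_{2\eta}$ and $\sigma_\eta$. Until $n$ fibers have failed, it dominates a branching process whose offspring law is binomial, with $2R-n$ trials and mean $\kappa_0=\kappa(1/2-3\eta)$.

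The total progeny of such a process equals $n$ with probability $1/n$ times the probability that $n$ individuals have $n-1$ offspring in all [11]. This is $\exp\{-n[\kappa_0-1-\ln\kappa_0+o(1)]\}$, which exceeds $L^{-1/2}$ for small $\eta$. The window contains of order $L$ avalanches, so $h_f\ge n$ w.h.p. This completes the proof of Theorem 1.

### B. The non-mean-field regime: $R\lesssim\ln L$

Write $\lambda=\ln L$ and $\rho=R/\lambda$.

**Theorem 2.** *There are absolute constants $\rho_0,c,C>0$ with the following property. Let $1\le R\le\rho_0\ln L$ and fix $\varepsilon>0$. Then w.h.p.*

$$c\ln L\le h_f\le\max_iS_i\le C\ln L, \tag{5}$$

$$c\rho\le\sigma_f\le(2+\varepsilon)\rho, \tag{6}$$

$$g_f=\frac{\sigma_f}2\left[1+O(\rho^{1/8})\right],\qquad k_f-\frac12=\frac{\sigma_f}8\left[1+O(\rho^{1/8})\right]. \tag{7}$$

*The maximum is over the non-fatal avalanches, and the implied constants are absolute.*

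Throughout the proof, $\rho_0$ is taken sufficiently small.

#### 1. The failure point

Call an interval of $n$ sites *weak* if at least $n/50$ of its thresholds are below $1/100$. By Chernoff's bound, this has probability at most $e^{-\gamma n}$ for an absolute $\gamma>0$. Call the interval *damaged* if at least $n/10$ of its fibers have failed.

**Lemma 3.** *There are absolute constants $\delta>0$ and $K\ge2$ such that the following holds. Let $J$ be an interval of length $n$ that is not weak, with $KR\le n\le\delta R/\sigma$. Suppose that at least $2R$ fibers are sound, including one within distance $2n$ on each side of $J$. Then $J$ is not damaged.*

*Proof.* If $J$ were damaged, the thresholds of its failed fibers would sum to at least $(n/10-n/50)/100=n/1250$. Equation (3), with $m\le5n$, bounds this sum by $35\delta n+Cn/\sqrt K$. This is a contradiction for small $\delta$ and large $K$. ∎

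Put $n_*=\lceil2\lambda/\gamma\rceil$ and $\sigma_1=\delta R/n_*$, so that $\sigma_1$ is of order $\rho$. W.h.p. no interval of length at least $n_*$ is weak, and we assume this from now on.

No interval of length $n_*$ is damaged while $\sigma\le\sigma_1$. At the first moment that one became damaged, the two adjacent intervals would still contain sound fibers, contradicting Lemma 3. (Such first-moment arguments go back to Ref. [12].) So nine tenths of the fibers are sound at $\sigma_1$, and $\sigma_f\ge\sigma_1$.

For the upper bound we use a ramp of increasingly strong fibers, in the spirit of Refs. [7,8]. Consider a stable state, or the start of an avalanche, in which all loads are at least $u$. Label one remaining fiber $0$ and the others $\pm1,\pm2,\dots$ in order. Let $E_n$ be the event

$$r_j<u\,(|j|-\tfrac12)/R\qquad\text{for }1\le|j|\le n.$$

On $E_n$, no later stable state has fiber $0$ broken with nearest sound neighbors $-i$ and $j$, where $i,j\le n$. The fibers between them carried at least $(i+j-1)u$. By Lemma 1, the two neighbors would have gained at least $(i+j-1)u/R$ together, which exceeds $r_{-i}+r_j$.

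By concavity of the logarithm,

$$\Pr(E_n)\ge\exp\left[2\int_0^n\ln\min(1,uv/R)\,dv\right]. \tag{8}$$

Take $u=(2+\varepsilon/2)\rho$ and $n=\lceil R/u\rceil$, and suppose the bundle survives to $\sigma=u$. The inequality defining $E_n$ holds automatically for $|j|>n$. So on $E_n$ the failure of fiber $0$ is fatal. Equation (8) gives $\Pr(E_n)\ge e^{-2R/u}=L^{-4/(4+\varepsilon)}$. Independently, $r_0<\varepsilon\rho/2$ with probability at least $\varepsilon\rho/2$.

The total load is at least $0.9\,\sigma_1L$, and each sound fiber carries less than $1$. There is thus room for $cL/\lambda^2$ disjoint ramps, and these are independent. W.h.p. at least one succeeds, which proves Eq. (6).

#### 2. The loads in a stable state

We must exclude large avalanches that stop just short of collapse. Let $n_0$ be the smallest power of two above $R\rho^{-1/4}$, and let $n_1$ be the largest power of two below $\delta\lambda/3$. Then $KR\le n_0\le n_1$.

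Define the *hot zone* $H$ as the set of sites within distance $\Lambda|J|$ of some weak interval $J$ with $|J|\ge n_0$. Here $\Lambda$ is a large absolute constant.

**Lemma 4.** *Let $\theta=C\rho^{1/8}$ with a suitable $C$. In every stable state with $\sigma\le3\rho$, the following holds for each $x\notin H$. Every fiber that has exchanged load with $x$ lies within distance $n_0$ of it. All fibers within that distance, including $x$, have $w\le\theta$.*

*Proof.* Let $x$ be farther than $(\Lambda-1)|J|$ from each weak $J$ with $|J|\ge n_0$. It suffices to show that $w_x\le\theta$ and that $x$ exchanges load only within distance $n_0$.

(a) *Gaps are short.* A run of $n\ge n_*$ broken fibers contains at least $0.45\,n$ fibers that were sound at $\sigma_1$, each then carrying at least $\sigma_1$. Lemma 1, applied to the sound fibers at its ends, gives $0.45\,n\sigma_1/R\le2$. Thus $n\le C\lambda$. We can therefore choose sound fibers $a<x<b$ at distances between $4n_1$ and $Cn_1$ from $x$.

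(b) *The largest scale.* For $\Lambda$ large, no interval of length $n_1$ in $(a,b)$ is weak. Suppose one is damaged, and consider the first moment at which this happened. On each side of it there was a sound fiber within distance $n_1$, either in the adjacent interval or at $a$ or $b$. This contradicts Lemma 3.

(c) *Smaller scales.* For $n=n_1,n_1/2,\dots,n_0$, no interval of length $n$ in $[x-3n,x+3n]$ is damaged. The case $n=n_1$ is (b). The statement for $2n$ supplies sound fibers within distance $2n$ on both sides of such an interval. Lemma 3 then gives the statement for $n$.

(d) *The load on $x$.* Consider the three consecutive blocks of length $n_0$ on each side of $x$. By (c), each contains at least $0.9\,n_0\ge R$ sound fibers. The inner blocks therefore confine all exchanges with $x$ to distance $n_0$.

Choose a sound fiber in each outer block. By Lemma 1, the sound fibers between these two carry at most $6n_0\sigma+2R$ in all. So each middle block contains a sound fiber with load at most $C\rho^{1/4}$. Apply Lemma 2 between these two fibers, with $m\le4n_0$ and $\mu\le C\rho^{-1/4}$:

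$$w_x\le\sigma+\frac1{2R}\sum_{y\in B}w_y\le C\left(\rho+\rho^{1/2}+\rho^{1/8}\right).\qquad∎$$

Loads only increase, so the bound also holds at all earlier moments. We take $\rho_0$ so small that $\theta<1/100$.

**Lemma 5.** *W.h.p., every interval $I$, including the whole ring, satisfies*

$$|H\cap I|\le C\lambda+C\rho^3|I|/R. \tag{9}$$

The proof is in Appendix B. In what follows, a failure is *low* if its threshold is at most $\theta$, and a fiber is *cool* if it is sound and has $w\le\theta$. By Lemma 4, every failure outside $H$ before the fatal avalanche is low.

#### 3. The Hirsch index

*Upper bound.* Consider a non-fatal avalanche of size $S$. By Eq. (6), it occurs at $\sigma\le3\rho$. Each step extends the affected region by at most $R$ remaining fibers at each end. This region is thus an interval $I$ containing at most $2RS+1$ fibers that were sound at the start.

The other sites of $I$ lie in $H$ or have $t<1/100$. If $|I|\ge n_*$, then $I$ is not weak, so

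$$|I|\le2RS+1+|H\cap I|+|I|/50.$$

With Eq. (9), this gives $|I|\le C(RS+\lambda)$ in all cases. Therefore

$$|H\cap I|\le C\lambda+C\rho^3S. \tag{10}$$

Let $X$ count the low failures in the avalanche after the first failure, so that $X\ge S-1-|H\cap I|$. Their integrated hazard $\Gamma$ is at most twice the load received by cool fibers.

A fiber in $H$ receives at most $\theta$ while it is cool. By Lemma 4, fibers outside $H$ receive load only from senders with $w\le\theta$. Hence $\Gamma\le2\theta(S+|H\cap I|)$.

There are at most $L$ avalanches. By Sec. III B, w.h.p. all of them satisfy $X\le2\Gamma+3\lambda$, and so

$$S\le1+3\lambda+4\theta S+(1+4\theta)|H\cap I|.$$

Together with Eq. (10), this gives $S\le C\lambda$.

*Lower bound.* Consider an avalanche with $\sigma_1/2\le\sigma\le\sigma_1$, and center the ramp on its first failure. Take $u=\sigma_1/2$ and $n=\lceil\beta\lambda\rceil$, with $\beta$ a small constant. By Eq. (8), given the past, the size exceeds $n$ with probability at least

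$$(un/eR)^{2n}\ge(c\beta)^{2n}\ge L^{-1/2}.$$

Avalanches start at rate at least $0.9L$ in this window, and none is fatal. W.h.p. at least $c\rho L^{1/2}\gg n$ of them exceed size $n$. This proves Eq. (5).

#### 4. The Gini and Kolkata indices

Consider a stable state with $\sigma_1\le\sigma\le3\rho$. Let $M$ be the number of avalanches so far and $M+Q$ the number of broken fibers. Thus $Q$ counts the failures caused by transfers.

Put $\mathcal E=\rho^3L$. Then $|H|=O(\mathcal E)$ by Eq. (9), and the martingale errors $L^{2/3}$ are also $O(\mathcal E)$. All but $O(\mathcal E)$ failures are low. W.h.p. at most $2\theta L$ thresholds lie below $\theta$, so all but $O(\theta L)$ fibers are cool.

Integrating the hazard of the drive gives

$$M=L\sigma\,[1+O(\theta)]. \tag{11}$$

Let $T$ be the sum of $w_y$ over the broken fibers outside $H$. At most $3|H|$ sites lie within distance $n_0$ of $H$. By Lemma 4, the load exchanged between $H$ and its complement is therefore $O(\mathcal E)$. So transfers deliver $T+O(\mathcal E)$ to the fibers outside $H$.

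At most $\theta Q$ of this arrives on fibers that have already failed, because the first fiber of each avalanche is removed at once. Cool fibers inside $H$ receive $O(\mathcal E)$. Integrating the hazard of the transfers gives

$$Q=T\,[1+O(\theta)]+O(\theta Q+\mathcal E). \tag{12}$$

Up to $O(\theta Q+\mathcal E)$, the quantity $T$ is the sum of the thresholds of the low failures caused by the drive. The integrated hazard of this sum is $\int d\sigma'\sum_{\rm cool}w_x/(1-w_x)$. At drive $\sigma'$, the cool fibers carry $L\sigma'[1+O(\theta)]+O(T+\mathcal E)$ in all. Hence

$$T=\tfrac12L\sigma^2\,[1+O(\theta)]+O(\sigma T+\theta Q+\mathcal E). \tag{13}$$

Since $\mathcal E=O(\rho L\sigma^2)$, Eqs. (12) and (13) give

$$Q=\tfrac12L\sigma^2\,[1+O(\theta)]. \tag{14}$$

In the last stable state, the mean avalanche size is $1+p$ with $p=Q/M=\frac12\sigma_f[1+O(\theta)]$. Equation (2) now yields Eq. (7), and Theorem 2 is proved.

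### C. Arbitrary range

**Corollary.** *For any sequence $1\le R\le L/5$, w.h.p.*

$$c\min(1,R/\ln L)\le g_f\le C\min(1,R/\ln L). \tag{15}$$

*Proof.* Theorem 2 covers $R\le\rho_0\ln L$. Theorem 1 covers $R>(\ln L)^2$, since the law (4) has a positive Gini index.

In between, repeat Sec. IV B with $\lambda=R/\rho_0$. Lemmas 3–5, the bound $\sigma_f\ge\sigma_1$, and Eqs. (11) and (14) use only that $\lambda\ge\ln L$ and that $\lambda$ is at most polylogarithmic in $L$. Now $\sigma_1$ is of order one. At $\sigma_1$ we have $Q\ge cL$, and there are at least $M-Q\ge cL$ avalanches of unit size. Equation (1) gives $g_f\ge(M-Q)Q/L^2\ge c$. The upper bound is just $g_f\le1$. ∎

## V. Discussion and conclusion

The inequality of avalanches in this model is governed by the ratio $R/\ln L$. When the ratio is large, the loads stay uniform until the mean-field critical point is approached, and the mean-field Lorenz curve results. When it is small, a rare weak region breaks the bundle while almost all avalanches still have unit size.

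The logarithmic law for $h_f$ observed in Ref. [4] at $R=1$ is thus correct. It holds for every fixed $R$, with constants independent of $R$. The law $h_f\sim L^{1/3}$ at fixed $R$, and the size independence of $g_f$ and $k_f$, cannot persist as $L\to\infty$. This does not conflict with the data: for $L$ of order $10^4$ to $10^5$, the ranges $R=100$ and $500$ far exceed $\ln L$.

Reference [5] found a crossover at $R\sim L^{2/3}$ in the time between nucleation and failure. Theorem 1 shows that the strength and the Lorenz curve reach their mean-field limits at much shorter ranges.

For forecasting, Eq. (15) means that no fixed positive alarm value of $g$ marks the failure point at a fixed range and all sizes. Two other relations hold for $R\ll\ln L$, whatever the order of updating. First,

$$\frac{k_f-1/2}{g_f}\to\frac14,$$

in place of the phenomenological slope $3/8$ quoted in Ref. [4]. Second, $g_fh_f$ is of order $R$. The avalanche record alone therefore gives the order of magnitude of the interaction range.

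Our results are asymptotic and the constants are not optimized. We have not determined the prefactor in Eq. (5), the limits of $g_f$ and $k_f$ at fixed $R/\ln L$, or the growth rate of $h_f$ for $R\gg\ln L$. The random fuse model simulated in Ref. [4] is not treated here.

## Appendix A: Proof of Lemma 2

Fix the sequence of removals so far. Extend it by finishing the current step and then removing the remaining members of $B$ one by one.

For a fixed sequence, load moves linearly. Each parcel is a random walker that jumps to one of the $2R$ recipients, chosen uniformly, when its fiber is removed. Kill a walker when it reaches or passes $a$ or $b$.

Every parcel counted in $\sum_Bw_y$ was either placed on $B$ by the drive or entered $(a,b)$ from outside. The first kind has total mass at most $\sigma m$. By Lemma 1, the second has mass at most $R(w_a+w_b)$, counting repeated entries. Each visit to $B$ is followed by a jump. It therefore suffices to bound the mean number of jumps by $\mu$ for any walker, and by $C\sqrt\mu$ for an entering walker.

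*Any walker.* After its first jump, its distribution $\pi$ on $(a,b)$ satisfies $\sum_z\pi_z^2\le1/2R$. In a later step, let $q_y$ be its probability of being on a removed fiber $y$. Let $\Delta_z$ be the resulting increments at the remaining fibers. Then

$$\sum_z\left[(\pi_z+\Delta_z)^2-\pi_z^2\right]\le2\sum_z\Delta_z(\pi_z+\Delta_z)\le\frac1R\sum_yq_y,$$

because the probabilities $\pi_z+\Delta_z$ at the recipients of any one $y$ sum to at most $1$. The removal itself lowers $\sum_z\pi_z^2$ by $\sum_yq_y^2$.

Summing over steps, with $q=\sum_{y\in B}q_y$, gives

$$\frac{q^2}m\le\sum_{y\in B}q_y^2\le\frac{q+1/2}R.$$

Hence $q\le m/R+1/2$, and the mean number of jumps is at most $1+q\le\mu$.

*An entering walker.* Suppose it enters over $a$; the other side is symmetric. Define its rank as the number of remaining fibers in $(a,z]$, where $z$ is its position. The initial rank is at most $R$. Removals of other fibers cannot raise the rank. A jump of $j$ places, counted positive to the right, leads to a rank at most $j$ higher.

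The rank is therefore dominated by a random walk $Z$ started at $R$, with independent steps uniform on $\{\pm1,\dots,\pm R\}$. The step variance is at least $R^2/3$. The walker is dead once $Z\le0$.

For $i\ge2$, stop $Z$ when it leaves $(0,R\sqrt i)$. Optional stopping for $Z$ shows that it exits at the top with probability at most $2/\sqrt i$. Optional stopping for $Z^2$ then bounds the mean exit time by $24\sqrt i$. The walker thus survives $i$ jumps with probability at most $26/\sqrt i$.

After $\ell=\lceil\mu\rceil$ jumps, apply the bound for an arbitrary walker. The mean number of jumps is at most

$$1+\sum_{i=1}^{\ell-1}\frac{26}{\sqrt i}+\frac{26\mu}{\sqrt\ell}\le C\sqrt\mu.\qquad∎$$

## Appendix B: Proof of Lemma 5

All weak intervals are shorter than $n_*$. Those that contribute to $H\cap I$ therefore lie in an enlargement $I'$ of $I$ with $|I'|\le|I|+C\lambda$. Select a disjoint subfamily of them greedily, longest first. Every omitted interval meets a selected one that is at least as long. So the total selected length $U$ satisfies $|H\cap I|\le(2\Lambda+3)U$.

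Disjoint intervals are weak independently. Summing over all disjoint families in $I'$ with lengths at least $n_0$ gives

$$\sum_{\text{families}}e^{\gamma U/2}\Pr(\text{all weak})\le(1+\zeta)^{|I'|},\qquad\zeta=\sum_{n\ge n_0}e^{-\gamma n/2}\le Cn_0^{-12}\le\frac{C\rho^3}R.$$

By Markov's inequality, a family of weak intervals with $U\ge(2/\gamma)(\zeta|I'|+3\lambda)$ exists with probability at most $L^{-3}$. A union bound over the at most $L^2$ intervals $I$ proves Eq. (9). ∎
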